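\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Pop}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\les}{\lesssim}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Slowly decaying mass]{The critical exponent for semilinear wave and
Tricomi equations with a slowly decaying mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $u_{tt}-\Delta u+V(t)u=a(t)|u|^p$ with an integrable mass $V$ that
decays more slowly than $t^{-2}$. In dimensions two and three, for $p>2$ and
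without symmetry assumptions, we prove that all small solutions with regular
compactly supported data are global if and only if an explicit integral
converges. The same integral gives the sharp order of the lifespan. The blow-up
part holds in every dimension $n\ge2$ and for every $p>1$. For
$V=\mu^2t^{-\kappa}$ with $1<\kappa<2$ we obtain a new critical exponent,
strictly below the Strauss exponent; in three dimensions it is $1+\sqrt\kappa$.
At the Strauss exponent, the mass $t^{-2}(\log t)^\beta$ with $\beta>0$ prevents
blow-up exactly when $\beta>1$. The results also apply to Tricomi equations
with decreasing propagation speed.
\end{abstract}

\maketitle

\section{Introduction}

We ask when small solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\Lop u:=u_{tt}-\Delta u+V(t)u=a(t)|u|^p,& t>1,\ x\in\R^n,\\
u(1,x)=\eps f(x),\quad u_t(1,x)=\eps g(x)
\end{cases}
\end{equation}
exist for all time. Here $n\ge2$, $p>1$, $a>0$, and $f,g$ are real and compactly
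supported. The model case is $a=1$ and $V=\mu^2t^{-\kappa}$. The weight $a$
allows us to include variable propagation speeds and damping.

For $V=0$ and $a=1$ the threshold is the Strauss exponent $p_{\rm S}(n)$, the
positive root of $(n-1)p^2-(n+1)p-2$; see \cite{John,Glassey,Sideris,GLS,YZ,Zhou}.
The scale-invariant mass $\mu^2t^{-2}$ has been studied extensively, often with
damping and a speed $t^\ell$. Blow-up results such as \cite{PT,Palmieri} use
positive solutions of the adjoint equation, and without damping they require
$\mu^2\le1/4$. Marcon, Nascimento and Santos treated the oscillatory regime
$\mu^2>1/4$. They proved blow-up below the Strauss-type exponent in \cite{MNS1}.
In \cite{MNS2}, the starting point of this paper, they reached the exponent
itself for suitably localized data, with $\log T_\eps\le C\eps^{-p(p-1)}$.

Thus a scale-invariant mass, however large, does not shrink the Strauss blow-up
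range. A constant positive mass, on the other hand, removes that range
altogether, by conservation of energy. This leaves two questions: how much mass
is needed to prevent blow-up, and what is the critical exponent beyond that
point? The linear theory of such effective masses is developed in \cite{BR,EN}.
For the nonlinearity $|u_t|^p$, Chen and Hamza \cite{CH} showed that an
integrable mass does not shrink the Glassey blow-up range. For $|u|^p$ we know
of no earlier sharp result in this regime.

We answer both questions in dimensions two and three. Under the hypotheses of
Section~\ref{sec:main}, small data global existence is equivalent to
\[
\int^\infty\frac{\bigl(a(t)\,t^{1-(n-1)(p-1)/2}\bigr)^p}{t^2V(t)}\dd t<\infty .
\]
In the model case with $1<\kappa<2$, the critical exponent is therefore the
positive root of
\begin{equation}\label{eq:poly}
(n-1)p^2-(n+1)p-2(\kappa-1)=0 .
\end{equation}
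It equals $(3+\sqrt{8\kappa+1})/2$ for $n=2$ and $1+\sqrt\kappa$ for $n=3$. As
$\kappa$ decreases from $2$ to $1$, it moves from the Strauss exponent to the
Glassey exponent $1+2/(n-1)$. For $n\ge4$ we prove blow-up up to and including
the root of \eqref{eq:poly}, but our existence theorem does not reach down to
that root. We do not treat $\kappa\le1$.

The following heuristic explains the criterion. Near the light cone, as a
function of $t$ and $q=t-|x|$, the quantity $\phi=|x|^{(n-1)/2}u$ is governed by
$2\partial_t\partial_q+V$. The mass is negligible in the layer
$q\les Q(t):=1/(tV(t))$. Behind this layer solutions oscillate, and the positive
source no longer accumulates. A scale-invariant mass has $Q(t)\approx t$,
whereas here $Q(t)\ll t$.

The blow-up proof uses the exponential test functions of Yordanov and Zhang
\cite{YZ} at all frequencies $\lambda\ge1/Q(t)$. Combining many frequencies in a
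critical case is an idea found in \cite{WY}, and for large $\lambda$ our adjoint
solution is the one in \cite{CH}. For small $\lambda$ the adjoint solution does
change sign, but we cut it off at a time when it is already exponentially small.

For existence we commute the equation with vector fields tangent to the level
sets of proper time in the metric $V(t)(\dd t^2-\dd x^2)$. These replace the
hyperboloids of Klainerman \cite{Klainerman}. We work at regularity $1/2-1/p$
and use trace inequalities, as in \cite{FW,HMSSZ}, and we use a variant of
Alinhac's ghost weight \cite{Alinhac}. The gain over the massless case comes
from the flux of the mass term through the level sets. The main difficulty is
that waves of frequency below $\sqrt{V(t)}$ are amplified as the mass decreases.
We control them separately by Fourier analysis.

Section~\ref{sec:main} states the results, and Section~\ref{sec:adjoint} derives
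the inequalities that force blow-up. Sections~\ref{sec:fields},
\ref{sec:energy} and \ref{sec:slow} contain the vector fields, the energy
estimates and the low-frequency analysis. The proof is completed in
Section~\ref{sec:proof}.

\section{Notations and main result}\label{sec:main}

\begin{enumerate}[label=$(\mathrm D\arabic*)$]
\item (Coefficients) We assume that $V,a\in C^\infty([1,\infty))$ and $a>0$, and
that there are $t_*\ge e$, $\kappa_0>1$ and $\epsilon_0>0$ such that, for
$t\ge s\ge t_*$ and all $j$,
\begin{gather}
|V^{(j)}(t)|\le C_jt^{-j}V(t),\qquad |a^{(j)}(t)|\le C_jt^{-j}a(t),\tag{H1}\\
-tV'(t)\ge\kappa_0V(t),\tag{H2}\\
C^{-1}(\log s)^{\epsilon_0}\le s^2V(s)\le Ct^2V(t).\tag{H3}
\end{gather}
We may take $\kappa_0<2$.

\item (Derived quantities) We put $\nu=(n-1)/2$ and
\[
m=\sqrt V,\qquad N=tm,\qquad Q=\frac1{tV},\qquad
b=a\,t^{1-\nu(p-1)},\qquad w=Qb^p .
\]
Each of these functions changes by a bounded factor when $t$ is doubled. By (H2),
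$Q(t)/Q(s)\ge(t/s)^{\kappa_0-1}$ and $\int_t^\infty V\approx1/Q(t)$. We define
\[
I(T)=1+\int_{t_*}^{\max(T,t_*)}w(t)\,\frac{\dd t}t .
\]

\item (Conventions) We set $k=\lfloor n/2\rfloor+1$, $r=|x|$, $\hat x=x/r$,
$q=t-r$ and $\partial=(\partial_t,\nabla)$. The letter $S$ denotes a power of $2$.
Constants may depend on $n,p,V,a,f,g$, but not on $\eps$ or on the lifespan.
\end{enumerate}

\begin{definition}
Let $f,g\in L^1(\R^n)$ be supported in $|x|\le R$. A \emph{weak solution with
finite speed of propagation} on $[1,T)$ is a function
$u\in L^p_{\rm loc}([1,T)\times\R^n)$, supported in $|x|\le R+t-1$, such that
\begin{equation}\label{eq:weak}
\iint u\,\Lop\psi=\iint a|u|^p\psi+\eps\int(g\psi-f\psi_t)\big|_{t=1}
\qquad\text{for all }\psi\in C_c^2([1,T)\times\R^n).
\end{equation}
\end{definition}

If $p>k$ and $(f,g)\in H^{k+1}\times H^k$, the standard local theory gives a
unique solution in $C([1,T_\eps);H^{k+1})\cap C^1([1,T_\eps);H^k)$. It continues
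as long as it remains bounded. We call $T_\eps$ its lifespan.

\begin{theorem}[Sharp criterion and lifespan]\label{thm:main}
Let $n\ge2$, assume {\rm(H1)--(H3)}, and let $f,g$ have compact support.
\begin{enumerate}[label=$(\roman*)$]
\item Let $p>1$. Suppose that $f,g\in L^1$ are not both zero, that $f\ge0$, and
that $g+C_0f\ge0$ for some constant $C_0$. If $\eps>0$ and \eqref{eq:main} has a
weak solution with finite speed of propagation on $[1,T)$, then
\[
I(T)\le C\bigl(1+\eps^{-p(p-1)}\bigr).
\]
\item Let $p>k$ and $(f,g)\in H^{k+1}\times H^k$. There is $c>0$ such that
$T_\eps\ge T$ whenever $I(T)\le c\,\eps^{-p(p-1)}$.
\end{enumerate}
\end{theorem}

For $n=2,3$ the condition $p>k$ is $p>2$. When $p>k$ there are thus two
alternatives. If $I(\infty)<\infty$, the solution is global for small $\eps$. If
$I(\infty)=\infty$, data as in $(i)$ blow up for every $\eps>0$, and
$I(T_\eps)\approx\eps^{-p(p-1)}$ as $\eps\to0$.

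\begin{corollary}[The mass needed at the Strauss exponent]
Let $n\in\{2,3\}$, $a=1$, $p=p_{\rm S}(n)$, and let
$V=\mu^2t^{-2}(\log t)^\beta$ for large $t$, with $\mu,\beta>0$. Small solutions
are global if $\beta>1$. For data satisfying both parts of
Theorem~\ref{thm:main} and small $\eps$,
\[
\log T_\eps\approx\eps^{-p(p-1)/(1-\beta)}\quad(\beta<1),\qquad
\log\log T_\eps\approx\eps^{-p(p-1)}\quad(\beta=1).
\]
\end{corollary}

\begin{proof}
Here $b^p=1/t$, so $w=\mu^{-2}(\log t)^{-\beta}$.
\end{proof}

\begin{corollary}[Tricomi equations]
Let $\ell>-1$, $\mu_1\in\R$, $\mu>0$ and $1-\ell<\kappa<2$, and consider
\[
v_{tt}-(1+t)^{2\ell}\Delta v+\frac{\mu_1}{1+t}v_t+\frac{\mu^2}{(1+t)^\kappa}v=|v|^p,
\qquad (v,v_t)|_{t=0}=\eps(f,g).
\]
Put $d=(1+\ell)n+\mu_1$ and $\gamma=(d-1)p^2-(d+1-2\ell)p-2(\kappa+\ell-1)$. If
$\gamma\le0$, data as in Theorem~\ref{thm:main}$(i)$ blow up, and for small $\eps$
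\[
T_\eps\les\eps^{-2p(p-1)/|\gamma|}\quad(\gamma<0),\qquad
\log T_\eps\les\eps^{-p(p-1)}\quad(\gamma=0).
\]
Under the assumptions of Theorem~\ref{thm:main}$(ii)$ the reverse inequalities
hold, and small solutions are global if $\gamma>0$. In particular, the positive
root of $\gamma$ is the critical exponent when $n\in\{2,3\}$, $\mu_1=0$,
$\ell\le0$ and $(1+\ell)n>1$.
\end{corollary}

\begin{proof}
Let $\tau=(1+t)^{1+\ell}/(1+\ell)$, $\mu_*=(\ell+\mu_1)/(1+\ell)$ and
$u=\tau^{\mu_*/2}v$. Up to a time translation, $u$ solves \eqref{eq:main} with
\[
V=c_1\tau^{-\frac{\kappa+2\ell}{1+\ell}}+\frac{\mu_*(2-\mu_*)}{4\tau^2},\qquad
a=c_2\tau^{-\frac{2\ell}{1+\ell}-\frac{\mu_*(p-1)}2},\qquad c_1,c_2>0 .
\]
Then (H1)--(H3) hold, the sign condition is preserved, and
$w\approx\tau^{-\gamma/(2+2\ell)}$. In the last case of the statement,
$\gamma<0$ at $p=2$, so the root exceeds $2$.
\end{proof}

At $\kappa=2$ the polynomial $\gamma$ becomes the Strauss-type polynomial of
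\cite{MNS2}.

A time translation preserves (H1)--(H3) and the order of $I$. From now on we
translate the initial time to $t_0=R+2$, so that solutions are supported in
$q\ge2$.

\section{Positive adjoint functions and the blow-up inequalities}\label{sec:adjoint}

In this section $u$ is a weak solution on $[t_0,T)$ as in
Theorem~\ref{thm:main}$(i)$. All dyadic times $S$ exceed a large fixed constant
and satisfy $4S<T$. We measure $u$ in the layer $q\les Q$ by
\[
U(t,q)^p=t^{\nu(p-2)}\int_{|x|=t-q}|u|^p,\qquad
h(S)=\frac1S\int_S^{2S}\!\!\int_0^tU^pe^{-q/Q(S)}\dd q\dd t .
\]
We also use the averages
\[
M(\lambda,S)=\frac\lambda S\int_S^{2S}\!\!\int_0^tUe^{-\lambda q/2}\dd q\dd t .
\]

The function
$\varphi_\lambda=\lambda^\nu e^{-\lambda t}\int_{\mathbb S^{n-1}}e^{\lambda x\cdot y}\dd y$
solves $\Box\varphi_\lambda=0$ and is comparable to
$\lambda^\nu(1+\lambda r)^{-\nu}e^{-\lambda q}$. Hence, for $\lambda t\ge1$ and
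$r\le t$,
\begin{equation}\label{eq:phi}
t^{-\nu}e^{-\lambda q}\les\varphi_\lambda\les t^{-\nu}e^{-\lambda q/2}.
\end{equation}
Together with H\"older's inequality on spheres, this gives
\begin{equation}\label{eq:phi2}
\frac\lambda S\int_S^{2S}\!\!\int|u|\varphi_\lambda\les M(\lambda,S),\qquad
\int_S^{2S}\!\!\int a|u|^p\varphi_{1/Q(S)}\gtrsim b(S)h(S).
\end{equation}

Let $V^*(t)=\sup_{s\ge t}|V(s)|$. On any half-line where $V^*\le\lambda^2/2$,
the equation
\[
z(t)=\int_t^\infty e^{-2\lambda(s-t)}\bigl(V(s)+z(s)^2\bigr)\dd s
\]
has a solution with $|z|\le V^*/\lambda$, by contraction. Since
$z'=2\lambda z-z^2-V$, the positive function
\[
\Psi_\lambda=\varphi_\lambda\exp\Bigl(-\int_t^\infty z\Bigr)
\]
satisfies $\Lop\Psi_\lambda=0$ there. If also $t\ge t_*$ and $\lambda t\ge1$,
then $z\approx V/\lambda$.

\begin{lemma}\label{lem:blow}
We have $h(S)\gtrsim\eps^p$ and $w(S)h(S)^{p-1}\les1$. Moreover, there are
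numbers $\epsilon_S>0$, independent of $u$, such that
$\sum_S\epsilon_S^{p-1}<\infty$ and
\begin{equation}\label{eq:transfer}
b(S)\bigl(h(S)-\epsilon_Sw(S)^{-1/(p-1)}\bigr)\le CM\bigl(1/Q(S),S'\bigr)
\qquad\text{for }S'\ge2S .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda$ so large that $\Psi_\lambda$ is defined for $t\ge t_0$ and
$\lambda-z(t_0)\ge C_0+1$. Then $\Psi_\lambda\approx\varphi_\lambda$. Test
\eqref{eq:weak} with $\Psi_\lambda$ times a time cutoff that falls from $1$ to
$0$ on $[S,2S]$. This gives $\eps\les M(\lambda,S)\les h(S)^{1/p}$.

Now let $\lambda=1/Q(S)$ and $N=N(S)$, so that $\lambda S=N^2$ and
$V(S)=\lambda/S$. Take $\psi=\zeta(t/S)^{2p'}\varphi_\lambda$, where
$\zeta\in C_c^\infty(1/2,4)$, $0\le\zeta\le1$, and $\zeta=1$ on $[1,2]$. Then
$|\Lop\psi|\les(\lambda/S)\zeta^{2p'/p}\varphi_\lambda$. By Young's inequality
and \eqref{eq:phi},
\begin{equation}\label{eq:young}
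\iint|u||\Lop\psi|-\frac12\iint a|u|^p\psi
\les\Bigl(\frac\lambda S\Bigr)^{p'}a(S)^{-\frac1{p-1}}\frac{S^{1+\nu}}\lambda
=b(S)w(S)^{-\frac1{p-1}} .
\end{equation}
The second assertion follows from \eqref{eq:weak} and \eqref{eq:phi2}.

Keep this $\lambda$ and put $s_0=SN^{-1/2}$, which tends to infinity with $S$.
By (H3), $V(s_0)\les\lambda^2/N$, and $\lambda s_0=N^{3/2}$. Thus $\Psi_\lambda$
is defined for $t\ge s_0$, and $\int_t^\infty z\approx Q(S)/Q(t)$. Consequently
\[
\Psi_\lambda\approx\varphi_\lambda\quad(t\ge S),\qquad
\Psi_\lambda\le\exp\bigl(-cN^{(\kappa_0-1)/2}\bigr)\varphi_\lambda\quad(s_0\le t\le2s_0).
\]
Test with $\psi=\zeta(t)^{2p'}\Psi_\lambda$, where now $\zeta$ rises from $0$ to
$1$ on $[s_0,2s_0]$ and falls to $0$ on $[S',2S']$. The second interval
contributes at most $CM(\lambda,S')$ to $\iint|u||\Lop\psi|$. On the first we
argue as in \eqref{eq:young}. Replacing $S$ by $s_0$ costs a power of $N$, and we
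gain the exponential factor. This proves \eqref{eq:transfer} with
$\epsilon_S=CN^C\exp(-cN^{(\kappa_0-1)/2})$. Summability follows from the lower
bound in (H3).
\end{proof}

Call $S$ \emph{active} if $h(S)\ge2\epsilon_Sw(S)^{-1/(p-1)}$.

\begin{proposition}\label{prop:rec}
There are $c>0$ and an integer $L\ge1$ such that
\begin{equation}\label{eq:rec}
h(S')\ge c\Bigl(\eps^p+\sum_{S\le2^{-L}S',\ S\ {\rm active}}w(S)h(S)^p\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Choose $L$ so that $Q(S')\ge4Q(S)$ for $S\le2^{-L}S'$. For fixed $t$, let $U^*$
be the Hardy--Littlewood maximal function in $q$ of
$\mathbf 1_{[0,t]}Ue^{-q/Q(S')}$. For $\lambda=1/Q(S)$,
\[
\lambda\int_0^tUe^{-\lambda q/2}\dd q\les\inf_{Q(S)\le q\le2Q(S)}U^*(t,q).
\]
The intervals $[Q(S),2Q(S)]$ have bounded overlap, by (H2). The maximal theorem
and Jensen's inequality in $t$ give
$\sum_{S\le2^{-L}S'}Q(S)M(1/Q(S),S')^p\les h(S')$. Now apply Lemma~\ref{lem:blow}.
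\end{proof}

\section{Vector fields adapted to the mass}\label{sec:fields}

In Sections~\ref{sec:fields}--\ref{sec:slow} the equation is used only for
$t\ge t_1$, where $t_1$ is a large constant. We may therefore redefine $V$ for
smaller times so that it is positive and satisfies (H1) and (H2) on
$(0,\infty)$, with $V=Ct^{-\kappa_0}$ near $0$. Set
\[
\omega(t,\xi)=\sqrt{|\xi|^2+V(t)},\qquad \Phi(t,\xi)=\int_0^t\omega(s,\xi)\dd s .
\]
The map $\xi\mapsto\nabla_\xi\Phi=\int_0^t\xi/\omega\dd s$ is a diffeomorphism
onto $\{|x|<t\}$. Let $\Xi(t,x)$ be its inverse, and put
\[
\Theta=\Phi(t,\Xi)-x\cdot\Xi,\qquad W=\omega(t,\Xi),\qquad
v=\Xi/W,\qquad Z=\nabla+v\,\partial_t .
\]
Then $\Theta_t=W$ and $\nabla\Theta=-\Xi$, so $Z\Theta=0$. Define $\rho(t,x)$ by
$\Theta=\int_0^\rho m$. Each level set $\Sigma_\rho$ is a spacelike graph over
$\R^n$ through the point $(\rho,0)$, and we equip it with the measure $\dd x$.
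The $Z_i$ are the derivatives in $x_i$ at fixed $\rho$. Since $v$ is parallel to
$x$, the rotation fields are $\Omega_{ij}=x_iZ_j-x_jZ_i$.

Let $\theta=Q(q)/Q(t)$, so that $\theta\le(q/t)^{\kappa_0-1}$. We use three
classes of coefficients. The class $\cS_0$ consists of the functions whose
derivatives of order $j$ in $(t,x)$ are $O(t^{-j})$ for every $j$. The class
$\cS$ consists of the functions on $t/4\le r<t$ which, in the coordinates
$(t,q,\hat x)$, remain bounded under repeated application of $t\partial_t$,
$q\partial_q$ and $\Omega$. Finally, $\cA$ consists of the functions that belong
to $\cS_0$ for $r\le t/2$ and to $\cS_0+\theta\cS$ for $r\ge t/4$. It is an
algebra, and its elements have gradient $O(t^{-1}+\theta/q)$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}[label=$(\roman*)$]
\item In each region $r\le(1-\eta)t$, we have $v\in\cS_0$, and the matrix
$t\nabla v$ is symmetric and uniformly positive definite.
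\item We have $W\approx m(q)$ and $1-|v|\in(q/t)\theta\cS$. Moreover, $v$ and
$tv_t$ belong to $\cA$, $|tv_t|\les\theta$, and $tZ$ maps $\cA$ to itself.
\item We have $Z\log W=-v_t$, $\rho\approx q$ and $\partial_t\rho\approx1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $r\ge t/4$ and write $|\Xi|=m(\tau)$. Since $r\le t|\Xi|/m(t)$, we have
$\tau\les t$. Also
\[
q=\int_0^t\Bigl[1-\bigl(1+V(s)/V(\tau)\bigr)^{-1/2}\Bigr]\dd s .
\]
The integrand and its derivatives under $\tau\partial_\tau$ and $s\partial_s$
are $O(\min(1,(\tau/s)^{\kappa_0}))$. The integrand and its first
$\tau\partial_\tau$ derivative are positive, and they are comparable to $1$ for
$s\approx\tau$. Hence $q\approx\tau\approx\tau\partial_\tau q$, and all
$(t\partial_t)^i(\tau\partial_\tau)^jq$ are $O(\tau)$. The inverse function
theorem gives $\tau/q\in\cS$. Since $|v|=(1+V(t)/V(\tau))^{-1/2}$ and
$V(t)/V(q)=q\theta/t$, we obtain $1-|v|\in(q/t)\theta\cS$.

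In particular, $\xi'=\Xi/m(t)$ is bounded for $r\le(1-\eta)t$, and
$W\approx m(q)$ everywhere. We have
\[
\frac xt=\int_0^1\frac{\xi'\dd s}{\sqrt{|\xi'|^2+V(ts)/V(t)}},\qquad
v=\frac{\xi'}{\sqrt{1+|\xi'|^2}} .
\]
For bounded $\xi'$, both expressions are radial maps with bounded derivatives in
$(\log t,\xi')$ and uniformly positive definite Jacobians in $\xi'$. This proves
$(i)$.

In the coordinates $(t,q,\hat x)$, the field $t\partial_t$ at fixed $x$ is
$t\partial_t+(t/q)\,q\partial_q$, and
\[
tZ=v\,t\partial_t-\hat x\,(t/q)(1-|v|)\,q\partial_q+(t/r)\nabla_{\mathbb S^{n-1}} .
\]
The remaining assertions of $(ii)$ follow.

Finally, $\nabla W=-\partial_t(Wv)$ gives $Z\log W=-v_t$. On $\Sigma_\rho$ we
have $q\le\rho\le t$, so
$|v_t|\les\rho^{\kappa_0-1}\max(\rho,r)^{-\kappa_0}$. The integral of this bound
in $r$ is independent of $\rho$. Hence $W\approx W(\rho,0)=m(\rho)$ on
$\Sigma_\rho$. Therefore $\partial_t\rho=W/m(\rho)\approx1$, and $\rho\approx q$
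by (H2).
\end{proof}

For a large constant $\Lambda$, let $Y=(Y_0,\dots,Y_k)$, where
$Y_j=\Lambda^{-j}t^jZ^ju$ and $Z^ju$ is the tensor of all $Z$-derivatives of
order $j$. Matrix inequalities below refer to quadratic forms.

\begin{lemma}[Commuted system]\label{lem:comm}
If $\Lop u=F$ in the cone $r<t$, then
\begin{equation}\label{eq:P}
\Pop Y:=\Lop Y+t^{-1}(A\,\partial_tY+B\cdot ZY)+t^{-2}DY=G,\qquad
|G|\les\sum_{j\le k}t^j|Z^jF|,
\end{equation}
where $A,B,D$ have entries in $\cA$. There is a matrix $H$, polynomial in $x/t$,
such that $HY=(\Lambda^{-j}\Omega^ju)_{j\le k}$. If $\Lambda$ is large enough,
there are $c_0,\eta_0>0$ such that $A+H^TH\ge c_0$ for $q\le\eta_0t$.
\end{lemma}

\begin{proof}
The field $\partial_\Theta=W^{-1}\partial_t$ commutes with $Z$. In the
coordinates $(\Theta,x)$,
\begin{equation}\label{eq:coord}
V^{-1}\Lop=\partial_\Theta^2+1+2V^{-1}Wv\cdot Z\partial_\Theta
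-V^{-1}Z\cdot Z+V^{-1}(\Box\Theta)\partial_\Theta .
\end{equation}
Write $\varkappa=-tV'/V\ge\kappa_0$. Then $tZ\log V=-\varkappa v$. Also
$\Box\Theta=Z\cdot(Wv)+V'/(2W)$ and $V/W^2=1-|v|^2$, so $t\Box\Theta/W\in\cA$.

Apply $Z^j$ to $V^{-1}\Lop u=V^{-1}F$ and multiply by $V\Lambda^{-j}t^j$. The
first two terms of \eqref{eq:coord} commute with $Z$, so Lemma~\ref{lem:geom}
gives \eqref{eq:P}. The matrix $A$ is block triangular, and its off-diagonal
blocks are $O(1/\Lambda)$. Its $j$-th diagonal block is the sum, over the $j$
tensor slots, of the matrix $2(J-\mathrm{Id})$ acting in that slot. Here
$-\mathrm{Id}$ comes from the factor $t^j$, and
\begin{align*}
J_{il}=tVW^{-1}Z_i(V^{-1}Wv_l)&=tZ_iv_l+\varkappa v_iv_l-t(\partial_tv_i)v_l\\
&=\delta_{il}+(\varkappa-1)\hat x_i\hat x_l+O(\theta+q/t).
\end{align*}
Let $\Pi$ project every slot orthogonally to $\hat x$, with $\Pi=1$ for $j=0$.
As $q/t\to0$, the diagonal block is thus at least
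$2(\kappa_0-1)(\mathrm{Id}-\Pi)-o(1)$.

The formula $\Omega_{il}=x_iZ_l-x_lZ_i$ defines $H$. Its off-diagonal blocks are
also $O(1/\Lambda)$, and at $r=t$ its diagonal blocks satisfy
$|H_{jj}Y_j|=|\Pi Y_j|$. This proves the last assertion.
\end{proof}

\section{Energy and flux estimates}\label{sec:energy}

From now until Section~\ref{sec:proof}, let $p>2$ and $\sigma=1/2-1/p$. Write
$Y[t]=(Y(t),Y_t(t))$ and
\[
\|(Y,Y')\|_{X^s}=\|\omega^sY\|_2+\|\omega^{s-1}Y'\|_2,
\]
where $\omega=\omega(t,-i\nabla)$. These norms depend on $t$, and $X^1$ is the
energy space. For dyadic $\lambda$, let $P_\lambda$ be the Fourier projection
onto $\{\lambda\le\omega(t,\xi)<2\lambda\}$. The Besov space $X^s_l$ is normed by
the $\ell^l$ norm of $\lambda^s\|P_\lambda\cdot\|_{X^0}$. For $0<s<1$ it equals
$(X^0,X^1)_{s,l}$, uniformly in $t$. Since $1/t\les m$, multiplication by a
$C_b^\infty$ function of $x/t$ is uniformly bounded on all these spaces.

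Let $\|\cdot\|_{l,2}$ be the $L^l(\dd r)$ norm of the $L^2$ norm on the sphere
$|x|=r$. Integration along rays gives
$\|Y\|_{\infty,2}^2\le2\|Y\|_2\|\nabla Y\|_2$. By duality and by real
interpolation, respectively,
\begin{equation}\label{eq:trace}
\|(0,G)\|_{X^{1/2}_\infty}\les\|G\|_{1,2},\qquad
\|Y(t)\|_{p,2}\les\|Y[t]\|_{X^\sigma_p}.
\end{equation}

Our solutions vanish for $q\le1$. In that region we redefine the coefficients of
$\Pop$, including $v$, by their values at $(t,(t-1)\hat x)$. They are then
bounded and Lipschitz, with gradient $O(\mathfrak d)$, where
$\mathfrak d=t^{-1}+\mathbf 1_{q\ge1}\theta/q$.

\begin{lemma}\label{lem:energy}
Let $\Pop$ be any operator of the form \eqref{eq:P} with coefficients in $\cA$,
extended in this way. There are $\alpha$ and $t_1$ such that the following holds.
\begin{enumerate}[label=$(\roman*)$]
\item For $t\ge s\ge t_1$, the propagator from $s$ to $t$ has norm
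$\les(t/s)^\alpha$ on $X^0$, on $X^1$ and on their interpolation spaces.
\item Let $S\ge t_1$ and let $G$ be supported in $\{S\le t\le4S,\ q\ge1\}$. The
retarded solution of $\Pop Y=G$ satisfies
\[
Q(S)^{-1/2}\|Y[t]\|_{X^0}+\|Y[t]\|_{X^{1/2}_\infty}
\les(t/S)^\alpha S^{1/2}\int\|G\|_{L^2(\Sigma_\rho)}\dd\rho .
\]
\end{enumerate}
Suppose also that $A\ge c_0>0$ for $q\le\eta_0t$. Then there are $K>0$ and a
smooth function $\chi$ of $x/t$, vanishing near $r=t$, such that $(i)$ and $(ii)$
hold for $\Pop+Kt^{-1}\chi\partial_t$ with some $\alpha<0$.
\end{lemma}

\begin{proof}
Let $\psi$ solve either $\Pop\psi=0$ forward in time, in which case we put
$\varsigma=1$, or $\Pop^*\psi=0$ backward in time, with $\varsigma=-1$. In both
cases $t|\Lop\psi|\les|\partial\psi|+\mathfrak d|\psi|$, and
\[
\varsigma t\,\psi_t\cdot\Lop\psi\le-\psi_t\cdot A\psi_t
+C|\psi_t|\bigl(|Z\psi|+\mathfrak d|\psi|\bigr).
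\]
Put $e=\frac12(|\partial\psi|^2+V|\psi|^2)$, $E=\int e\dd x$, and
$\bar e=\frac12(|\nabla\psi+\hat x\psi_t|^2+V|\psi|^2)$.

\emph{Step 1: one dyadic interval.} On the slab $S\le t\le2S$, let $E^*=\sup E$
and $E^\Sigma=\sup_\rho\int_{\Sigma_\rho}V|\psi|^2$. Lemma~\ref{lem:geom}$(iii)$
gives
\begin{equation}\label{eq:small}
\frac1S\iint\mathfrak d^2|\psi|^2\les\frac{E^*}{N(S)^2}
+E^\Sigma\int_1^{2S}\frac{Q(\rho)}{Q(S)}\frac{\dd\rho}{\rho N(\rho)^2}
=o(1)(E^*+E^\Sigma)
\end{equation}
as $S\to\infty$, by (H2) and $N\to\infty$. The energy flux density through
$\Sigma_\rho$ is $e+\psi_t\cdot(v\cdot\nabla)\psi\ge\frac12V|\psi|^2$. The energy
identity, Gronwall's inequality and \eqref{eq:small} therefore bound
$E^*+E^\Sigma$ by a constant times the starting energy. Iterating over dyadic
intervals, $E^{1/2}$ grows at most like a power $\alpha$ of the ratio of times.

\emph{Step 2: decay.} Assume $A\ge c_0$ for $q\le\eta_0t$ and add the term
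$Kt^{-1}\chi\partial_t$. Here $0\le\chi\le1$, with $\chi=0$ for $|q|\le\eta t/2$
and $\chi=1$ for $|q|\ge\eta t$. Step 1 applies to the new operator as well. For
a weight $\mathsf w(t,q)$,
\[
\frac{\dd}{\dd t}\int\mathsf we=\int\mathsf w_te+\mathsf w_q\bar e
+\mathsf w\bigl(\tfrac12V'|\psi|^2+\psi_t\cdot\Lop\psi\bigr).
\]
Take $\mathsf w=\exp(-\varsigma K_1\max(q/t,-1))$. Set aside the term containing
$\mathfrak d$ and the favorable term containing $K$. Where $|q|\le\eta t$ and $t$
is large, the integrand times $\varsigma t/\mathsf w$ is then at most
\[
K_1\eta\,e-(K_1-C)\bar e-c_0|\psi_t|^2+C|\psi_t|\bigl(\bar e^{1/2}+\eta|\psi_t|\bigr).
\]
Since $e\le2\bar e+2|\psi_t|^2$, this is at most $-ce$ if we choose $K_1$ large
and then $\eta$ small. Elsewhere it is at most $C_{K_1}e$. To handle that region
we use
\[
\frac{\dd}{\dd t}\int\frac\chi t\,\psi\cdot\psi_t
=\int\frac{2\chi}t\bigl(|\psi_t|^2-e\bigr)+O_K\Bigl(\frac E{tN}\Bigr).
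\]
Let $\tilde E=\int\mathsf we+\varsigma K_2\int t^{-1}\chi\,\psi\cdot\psi_t$.
Choose $K_2$ large, then $K$ so large that the damping absorbs
$2K_2\chi|\psi_t|^2$, and then $t_1$ large. We obtain $\tilde E\approx E$ and
\[
\varsigma t\,\tilde E'\le-c\tilde E+C\int\mathfrak d^2|\psi|^2 .
\]
By \eqref{eq:small} and Step 1, $\tilde E$ is multiplied by at most
$2^{-c}+o(1)$ across each dyadic interval. So we may take $\alpha<0$.

\emph{Step 3: duality.} If $\Pop Y=G$ and $\Pop^*\psi=0$, then
\[
\frac{\dd}{\dd t}\int\bigl(Y_t\cdot\psi-Y\cdot\psi_t
+t^{-1}((A+B\cdot v)Y)\cdot\psi\bigr)=\int G\cdot\psi .
\]
Since $1/t\les m$, this pairing identifies $X^0$ with the dual of $X^1$,
uniformly in $t$. The forward bound gives $(i)$ on $X^1$, and the backward bound
gives $(i)$ on $X^0$. The rest of $(i)$ follows by interpolation.

If $\psi$ has unit energy at time $t$, the flux bound gives
$\|\psi\|_{L^2(\Sigma_\rho)}\les(t/S)^\alpha m(S)^{-1}$ between the times $S$ and
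$\min(t,4S)$. As $m(S)^{-1}=(SQ(S))^{1/2}$, this proves the $X^0$ estimate in
$(ii)$. The other estimate follows from $(i)$ and \eqref{eq:trace}, because
$\dd t\dd r\approx\dd\rho\dd r$ and the Cauchy--Schwarz inequality in $r$ give
$\int\|G\|_{1,2}\dd t\les S^{1/2}\int\|G\|_{L^2(\Sigma_\rho)}\dd\rho$.
\end{proof}

\section{Slow waves and the main linear estimate}\label{sec:slow}

By Lemma~\ref{lem:comm}, the system \eqref{eq:P} lacks damping only in the
components $\Omega^ju$ and in the interior of the cone. We estimate these two
parts directly. The first tool is a form of the Liouville--Green approximation.

\begin{lemma}\label{lem:wkb}
Fix an integer $L$ and let $t_1$ be large. For each $t\ge t_1$ there is a
solution of $y''+\omega^2y=0$ on $t_1\le s\le t$, radial in $\xi$, such that
$y\bar y'-y'\bar y=2i$ and
\[
y(s,\xi)=\omega(s,\xi)^{-1/2}e^{-i\Phi(s,\xi)}\beta(s,\xi),\qquad
|(s\partial_s)^j\nabla_\xi^l\beta|\les\omega(t,\xi)^{-l}\quad(j+l\le L).
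\]
The constants do not depend on $t$.
\end{lemma}

\begin{proof}
Define $\varpi_0=\omega$ and
$\varpi_{j+1}^2=\omega^2+\varpi_j^{1/2}(\varpi_j^{-1/2})''$. By induction,
$\varpi_{j+1}^2-\varpi_j^2=O(\omega^2(s\omega)^{-2j-2})$, and this bound is stable
under $s\partial_s$ and $\omega\nabla_\xi$. For a large $j$, set
\[
\tilde y=\varpi_j^{-1/2}e^{-i(\Phi+\phi)},\qquad\phi=\int_{t_1}^s(\varpi_j-\omega).
\]
Then $\tilde y''+\omega^2\tilde y=(\varpi_{j+1}^2-\varpi_j^2)\tilde y$. For $l\ge1$,
\[
\omega(t,\xi)^l|\nabla_\xi^l\phi|\les\int_{t_1}^t
\frac{\omega(t,\xi)}{\omega(s,\xi)}\,\frac1{s\,\omega(s,\xi)}\,\frac{\dd s}s\les1 .
\]
Indeed, both factors are bounded. The first is summable over the dyadic $s$ with
$m(s)\ge|\xi|$, and the second over the remaining ones.

Write $y=c_+\tilde y+c_-\overline{\tilde y}$ by variation of constants, with
$(c_+,c_-)=(1,0)$ at $s=t$. Each application of $s\partial_s$ or
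$\omega(t,\xi)\nabla_\xi$ to $e^{i\Phi}$ costs $O(s\omega)$. So the matrix of the
system for $c_\pm$, together with $L$ such derivatives, is
$O(s^{-1}(s\omega)^{L-2j})$. By (H3), if $j$ is large, its integral over $[s,t]$
is $O((s\,\omega(s,\xi))^{-L})$. Gronwall's inequality gives the same bound for
$c_+-1$, for $c_-$, and for their derivatives. The lemma follows, since
$\beta=(\omega/\varpi_j)^{1/2}e^{-i\phi}(c_++c_-e^{2i(\Phi+\phi)})$.
\end{proof}

Put $\varphi_\pm=\pm\Phi(t,\xi)-x\cdot\xi$ and $x_\pm=\pm\nabla_\xi\Phi(t,\xi)$.
Since $v(t,x_\pm)=\pm\xi/\omega$, we have
\begin{equation}\label{eq:phase}
Z\varphi_\pm=\pm\omega\bigl(v(t,x)-v(t,x_\pm)\bigr),\qquad
\nabla_\xi\varphi_\pm=x_\pm-x .
\end{equation}
These identities convert $Z$-derivatives into $\xi$-derivatives and back. We also
use the following fact. Suppose an amplitude is bounded in $x$, supported in
$|\xi|\les\lambda$, and smooth in $\xi$ at scale $\lambda$. Then inserting it in
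a Fourier integral gives an $L^2$-bounded operator, as one sees by expanding it
in a Fourier series in $\xi/\lambda$.

\begin{lemma}[Slow waves]\label{lem:slow}
There is $c_*>0$ with the following property. Let $\lambda\le c_*m(S)$. Let
$\beta(s,\xi)$ be supported in $\{4S\le s\le8S,\ |\xi|\le\lambda\}$, with
sufficiently many bounded derivatives under $S\partial_s$ and
$\lambda\nabla_\xi$. If $u$ is supported in $q\ge1$, then
$\Gamma(\xi)=S^{-1}\iint e^{i\varphi_\pm}\beta\,u\dd x\dd s$ satisfies
\[
\sum_{j\le k}\lambda^j\|\nabla^j\Gamma\|_2\les\frac\lambda{m(S)}
\sup_{4S\le s\le8S}\|Y(s)\|_2 .
\]
\end{lemma}

\begin{proof}
Denote the supremum by $Y^*$. First let $\lambda=\lambda_0:=c_*m(S)$, with $c_*$
so small that $|x_\pm|\le s/4$ on the support of $\beta$. We claim that
$\lambda_0\nabla_\xi\varphi_\pm=\mathsf M\,SZ\varphi_\pm$, where the matrix
$\mathsf M$ is bounded together with its derivatives under $SZ$ and
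$\lambda_0\nabla_\xi$. For $r\le3s/4$ this follows from \eqref{eq:phase}, because
the average of $s\nabla v$ over the segment $[x_\pm,x]$ is uniformly positive
definite. For $r\ge s/2$ we have $|Z\varphi_\pm|\approx m(S)$, and we take
$\mathsf M=\lambda_0\nabla_\xi\varphi_\pm\otimes Z\varphi_\pm/(S|Z\varphi_\pm|^2)$.
A partition of unity in $x/s$ proves the claim.

Apply $\lambda_0\nabla_\xi$ to $\Gamma$, replace
$\lambda_0\nabla_\xi e^{i\varphi_\pm}$ by $\mathsf M\,SZe^{i\varphi_\pm}$, and
integrate by parts using $Z^*=-Z-v_t$. We obtain integrals of the same type
acting on $u$ and $SZu$. Their amplitudes depend on $x$, and they have bounded
derivatives under $SZ$ and $\lambda_0\nabla_\xi$. Repeating this $k$ times gives
$\lambda_0^j\|\nabla^j\Gamma\|_2\les Y^*$ for $j\le k$.

As $k>n/2$, we also have $\|\Gamma\|_\infty\les\lambda_0^{-n/2}Y^*$. Hence, for
$\lambda\le\lambda_0$,
\[
\sum_{j\le k}\lambda^j\|\nabla^j\Gamma\|_{L^2(|\xi|\le2\lambda)}
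\les(\lambda/\lambda_0)Y^* .
\]
For an amplitude at a scale $\lambda\ll\lambda_0$, expand it in a Fourier series
in $\xi/\lambda$. Each coefficient is a function of $s$ alone. Apply the last
estimate to it, multiplied by a cutoff at scale $\lambda_0$, and sum the series.
\end{proof}

For a source $F$ supported in $\{S\le t\le4S,\ q\ge1\}$, define
\[
\cN_S(F)=S^{1/2}Q(S)^{1/p}\sum_{j\le k}\int\|t^jZ^jF\|_{L^2(\Sigma_\rho)}\dd\rho .
\]

\begin{lemma}\label{lem:missing}
Let $F$ be smooth, let $u$ be the retarded solution of $\Lop u=F$, and let $\chi$
be as in Lemma~\ref{lem:energy}. For $t\ge S\ge t_1$ and $j\le k$,
\begin{align}
\lambda^\sigma\|P_\lambda\Omega^ju[t]\|_{X^0}
&\les\min\bigl((\lambda Q(S))^\sigma,(\lambda Q(S))^{-1/p}\bigr)\,\cN_S(F),\label{eq:rot}\\
\|(0,\chi Y_t(t))\|_{X^\sigma_p}&\les(S/t)^{\sigma/2}\,\cN_S(F).\label{eq:int}
\end{align}
\end{lemma}

\begin{proof}
Write $Q=Q(S)$ and $\cN=\cN_S(F)$. If $t/S$ is bounded, Lemmas~\ref{lem:comm}
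and \ref{lem:energy} give
\begin{equation}\label{eq:local}
\|Y[t]\|_{X^0}\les Q^\sigma\cN,\qquad\|Y[t]\|_{X^{1/2}_\infty}\les Q^{-1/p}\cN .
\end{equation}
The same bounds hold for $HY$, and both assertions follow. So let $t/S$ be large.
On $[4S,t]$ we have $\hat u=yf_++\bar yf_-$, with $y$ from Lemma~\ref{lem:wkb}.
Here $2if_+=\hat u\bar y'-\hat u'\bar y$, and similarly for $f_-$. Average this
identity over $[4S,8S]$ with a smooth weight and integrate by parts. This gives
\begin{equation}\label{eq:profile}
f_\pm(\xi)=\omega(S,\xi)^{1/2}S^{-1}\iint e^{i\varphi_\pm}\beta_\pm(s,\xi)\,u\dd x\dd s,
\end{equation}
where $\beta_\pm$ obey the bounds of Lemma~\ref{lem:wkb}.

\emph{Proof of \eqref{eq:rot}.} If $\lambda\ge c_*m(S)/4$, then
$\omega(s,\xi)\approx\lambda$ for all $s\in[4S,t]$ on the frequency support of
$P_\lambda$. The $X^0$ norm of this part of the free solution $\Omega^ju$ then
changes by a bounded factor, and \eqref{eq:local} applies. If
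$\lambda<c_*m(S)/4$, multiply \eqref{eq:profile} by a smooth cutoff to
$\lambda/2\le\omega(t,\xi)\le4\lambda$ and use Lemma~\ref{lem:slow}. Since $y$ is
radial, the rotations act only on $f_\pm$. Thus
\[
\|P_\lambda\Omega^ju[t]\|_{X^0}\les
\Bigl(\frac{m(S)}\lambda\Bigr)^{1/2}\frac\lambda{m(S)}\,Q^\sigma\cN\les Q^\sigma\cN .
\]
This suffices, because $\lambda Q\les m(S)Q=1/N(S)\les1$.

\emph{Proof of \eqref{eq:int}.} On the support of $\chi Y_t$ we have
$r\le(1-\eta/2)t$. Split $f_\pm$ smoothly into a part with
$|\xi|\le2\lambda_1$ and dyadic parts with $|\xi|\approx\lambda\ge\lambda_1$.
Here $\lambda_1=C_1m(t)$, and $C_1$ is large.

Consider the first part. Both $x/t$ and $x_\pm/t$ lie in a compact subset of the
unit ball. By \eqref{eq:phase},
$tZ\varphi_\pm=\mathsf M'\lambda_1\nabla_\xi\varphi_\pm$, where $\mathsf M'$ is
smooth at scale $t$ in $(t,x)$ and at scale $\lambda_1$ in $\xi$. In the Fourier
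representation of $u$, integrate by parts in $\xi$ after each application of
$tZ$. Each $tZ$ then costs at most one derivative $\lambda_1\nabla_\xi$ of
$f_\pm$, and the final $\partial_t$ costs $O(m(t))$. Since $t/S$ is large,
Lemma~\ref{lem:slow} applies. It bounds the contribution of this part to
$\|\chi Y_t\|_2$ by $Cm(t)(m(t)/m(S))^{1/2}Q^\sigma\cN$.

For the dyadic parts, (H2) gives $|\nabla_\xi\Phi(t,\xi)|\ge(1-\eta/8)t$ if $C_1$
is large. Insert \eqref{eq:profile} in the Fourier representation. The
$\xi$-gradient of the total phase is at least $3\eta t/8-CS\ge\eta t/4$, and its
derivatives of order $l$ are $O(t\lambda^{1-l})$. By (H3), $m(S)/m(t)\les t/S$.
Nonstationary phase therefore shows that the kernel mapping $u(s)$ to this part
of $\chi Y_t(t)$ is $O((t/S)^{1/2}\lambda^{n+1}(\lambda t)^{-n-2})$. Its
Hilbert--Schmidt norm on $\{|x|\le t\}\times\{|x'|\le8S\}$ is
$O(\lambda(\lambda t)^{-2})$. The sum of these norms over $\lambda\ge\lambda_1$
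is $O(m(t))$.

Altogether $\|\chi Y_t\|_2\les m(t)Q^\sigma\cN$. Hence the left side of
\eqref{eq:int} is $\les(m(t)Q)^\sigma\cN\les(m(t)/m(S))^\sigma\cN$, and (H2)
completes the proof.
\end{proof}

\begin{proposition}[Main linear estimate]\label{prop:lin}
Let $F=\sum_{S\ge t_1}F_S$ be a finite sum, with $F_S$ supported in
$\{S\le t\le4S,\ q\ge2\}$. The retarded solution of $\Lop u=F$ satisfies
\[
\sup_t\|Y[t]\|_{X^\sigma_p}\les\Bigl(\sum_S\cN_S(F_S)^p\Bigr)^{1/p}.
\]
\end{proposition}

\begin{proof}
By mollification in $(\rho,x)$ we may assume that the sources are smooth. Let
$\cN$ denote the right side. The numbers $Q(S)$ grow at least geometrically. So
\eqref{eq:rot} and Schur's test give $\|(HY)[t]\|_{X^\sigma_p}\les\cN$. By
\eqref{eq:int}, also $\|(0,\chi Y_t)\|_{X^\sigma_p}\les\cN$.

By Lemma~\ref{lem:comm}, the operator $Y\mapsto\Pop Y+t^{-1}H^T\partial_t(HY)$
satisfies the last hypothesis of Lemma~\ref{lem:energy}. We take $K$ and $\chi$
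from that lemma and call the resulting damped operator $\tilde\Pop$. Then
\[
\tilde\Pop Y=\sum_SG_S+t^{-1}\bigl(H^T\partial_t(HY)+K\chi Y_t\bigr).
\]
For the terms $G_S$ we use Lemma~\ref{lem:energy}$(ii)$ and the inequality
$\|\cdot\|_{X^\sigma_p}\les\|\cdot\|_{X^0}^{2/p}\|\cdot\|_{X^{1/2}_\infty}^{1-2/p}$.
For the last term we use Lemma~\ref{lem:energy}$(i)$. Since $\alpha<0$,
\[
\|Y[t]\|_{X^\sigma_p}\les\sum_{S\le t}(t/S)^\alpha\cN_S(F_S)
+\cN\int_{t_1}^t(t/s)^\alpha\frac{\dd s}s\les\cN .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(i)$]
It suffices to show that $\sum_Sw(S)\les\eps^{-p(p-1)}$, where the sum runs over
the dyadic times of Section~\ref{sec:adjoint}. We may assume $T<\infty$. If $S$
is not active, Lemma~\ref{lem:blow} gives
$w(S)\les\epsilon_S^{p-1}\eps^{-p(p-1)}$. These terms have the required sum.

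For active $S'$, let $x(S')$ be the bracket in \eqref{eq:rec}. For
$X=2^l\eps^p$ with $l\ge0$, let $\mathcal J_X$ be the set of active $S$ with
$X\le x(S)<2X$. On $\mathcal J_X$ we have $h\ge cX$. If $S'$ is the largest
element of $\mathcal J_X$, then
\[
(cX)^p\sum_{S\in\mathcal J_X,\ S\le2^{-L}S'}w(S)\le x(S')<2X .
\]
At most $L$ elements of $\mathcal J_X$ are missing from this sum. Each of them
satisfies $w(S)\les h(S)^{1-p}\les X^{1-p}$, by Lemma~\ref{lem:blow}. Hence
$\sum_{\mathcal J_X}w\les X^{1-p}$. Summing over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(ii)$]
Since $I\ge1$, the hypothesis makes $\eps$ small. The local solution $u^\circ$
then exists up to time $8t_1$, and its spacetime derivatives of order at most
$k+1$ are $O(\eps)$ in $L^2$. We may assume $8t_1\le T<\infty$. Let
$\vartheta(t)$ rise smoothly from $0$ to $1$ on $[4t_1,5t_1]$, and put
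\[
F_0=\Lop(\vartheta u^\circ)-a|\vartheta u^\circ|^p .
\]
This function is supported in $4t_1\le t\le5t_1$ and is $O(\eps)$ in
$H^k(\R^{1+n})$. Let $\zeta$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Starting from $u_0=0$, define retarded solutions by
\[
\Lop u_{l+1}=F_0+\zeta(t/T)\,a\,|u_l|^p .
\]
Let $Y^l$ be the vector associated with $u_l$, and put
$\mathcal M_l=\sup_t\|Y^l[t]\|_{X^\sigma_p}$.

Split the last term into pieces $F_S$ by a smooth dyadic partition of unity in
time. On each $\Sigma_\rho$ the fields $Z$ are the coordinate derivatives, and
$n/2<k<p$. Apply the Moser and Sobolev inequalities at scale $S$ to $u_l$ times
a cutoff to $t\approx S$. This gives
\[
\sum_{j\le k}\|t^jZ^jF_S\|_{L^2(\Sigma_\rho)}\les a(S)S^{-n(p-1)/2}
\|Y^l\|^p_{L^2(\Sigma_\rho\cap\{t\approx S\})}.
\]
By H\"older's inequality in $r$, Lemma~\ref{lem:geom}$(iii)$ and \eqref{eq:trace},
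\[
\int\|Y^l\|^p_{L^2(\Sigma_\rho\cap\{t\approx S\})}\dd\rho
\les S^{p/2-1}\int_{t\approx S}\|Y^l(t)\|_{p,2}^p\dd t\les S^{p/2}\mathcal M_l^p .
\]
Therefore $\cN_S(F_S)\les Q(S)^{1/p}b(S)\mathcal M_l^p=w(S)^{1/p}\mathcal M_l^p$.
Proposition~\ref{prop:lin} now yields
\[
\mathcal M_{l+1}\le C\eps+C\,I(T)^{1/p}\mathcal M_l^p .
\]
If $I(T)\le c\,\eps^{-p(p-1)}$ with $c$ small, then $\mathcal M_l\le2C\eps$ for
all $l$.

The sources are thus bounded in $L^1_\rho H^k_x$, uniformly in $l$. On the
compact set $\{t_1\le t\le4T,\ q\ge1\}$, the coordinates $(\rho,x)$ are smooth
and the leaves are uniformly spacelike. The usual energy estimates on these
leaves, with Sobolev's inequality, bound $u_l$ in $L^\infty(\{t\le T\})$
uniformly in $l$. The nonlinearity is then uniformly Lipschitz along the
iteration, so the Picard iterates converge in the energy space for $t\le T$. By
uniqueness the limit equals $\vartheta u^\circ$ wherever both are defined. Hence
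$u^\circ$ remains bounded and extends to time $T$.
\end{proof}

\end{document}
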